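\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{remas}[subsection]{Remarks}
\newtheorem{conses}[subsection]{Consequences}
\newtheorem*{NB}{N.B}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\A{{\mathbb A}}
\def\U{{\mathcal U}}\def\cO{{\mathcal O}}\def\cA{{\mathcal A}}\def\cG{{\mathcal G}}
\def\I{{\mathscr I}}\def\gr{{\rm gr}}

\begin{document}

\title{Cartan decomposition and segments in hovels\\
for Kac-Moody groups over ultrametric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split symmetrizable Kac-Moody group over a complete discretely valued
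field. Its Cartan decomposition is known to miss a part of $G$; equivalently, some
pairs of vertices of its hovel lie in no apartment. We prove that any two vertices are
nevertheless joined by a canonical broken line of constant type, so that the vectorial
distance is defined for all pairs. We deduce a Cartan decomposition for every element
of $G$. It is indexed by all the Weyl orbits of cocharacters, inside or outside the Tits
cone, and its two integral factors lie in a completion of the fixer of the origin.
We also construct barycenters and prove a fixed point theorem for finite orbits in a
completion of the hovel. These results rest on a description of the hovel as a space of
norms on tilting modules.\footnote{Keywords: hovel, masure, Kac-Moody group, Cartan
decomposition, ultrametric norm, tilting module. Classification: 20G44 (primary), 20E42,
17B67, 20G25.}
\end{abstract}

\setcounter{tocdepth}{1}
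\tableofcontents

\section*{Introduction}

The theory of Kac-Moody groups over ultrametric fields began with a Cartan
decomposition, which H. Garland proved for loop groups after a twist by a loop rotation
\cite{Ga95}. For a general split Kac-Moody group $G$ over such a field $K$, let $G_0$
be the analogue of a hyperspecial subgroup and $Y$ the lattice of cocharacters. The
double cosets $G_0t_\eta G_0$, for $\eta\in Y$ in the Tits cone, make up a subsemigroup
of $G$, on which the spherical and Iwahori-Hecke algebras are defined \cite{BK11},
\cite{GR14}, \cite{BKP16}, \cite{BGR16}. But, even if all $\eta\in Y$ are allowed,
these double cosets do not cover $G$ in general \cite{GR08}.

This defect gave its name to the hovel (or masure) $\I$, the substitute for the
Bruhat-Tits building which was introduced by S. Gaussent and G. Rousseau \cite{GR08} and
constructed for general split, then almost split, groups in \cite{Ru16} and \cite{Ru17}.
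Some pairs of points of $\I$ are contained in no apartment. By the work of A. H\'ebert,
apartments intersect as they do in a building \cite{He22}, \cite{He26}; so two points
of one apartment have a well defined segment and a well defined relative position. For
the other pairs neither notion was available. Moreover an infinite Weyl group preserves
no norm on the apartment. Thus the distances of \cite{He16} are not $G$-invariant, and
the circumcenter argument of F. Bruhat and J. Tits \cite[3.2]{BT72} cannot be used.

In this article we treat all pairs. The group $G$ is split and symmetrizable and $K$ is
complete for a discrete valuation; there is no condition on the characteristic or on the
residue field. The main results are the following.

\smallskip
1) Any two vertices $x,y$ of $\I$ (more generally any two rational points) are joined by
a canonical path in $\I$. It is $G$-equivariant, it is the usual segment when $x$ and
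$y$ are in an apartment, and in general it consists of finitely many usual segments whose
velocities lie in a single orbit $d^v(x,y)$ of the Weyl group $W^v$ (Theorem \ref{4.4}).

2) Every $g\in G$ may be written $g=k\,t_\eta\,k'$, where $\eta\in Y$ is unique up to
$W^v$ and $k,k'$ are in an explicit completion $\widehat G_0$ of $G_0$ (Theorem
\ref{5.3}). This is an equality of closed operators on completed highest weight modules.
The orbit of $\eta$ is $d^v(0,g.0)$.

3) Finite families of points have barycenters in a completion $\widehat\I$ of $\I$,
obtained by adding the missing origins of some open rays. So a subgroup of $G$ with a
finite orbit in $\I$ fixes a point of $\widehat\I$ (Theorem \ref{6.3}). We do not know
whether this point can always be found in $\I$ itself.
\smallskip

For loop groups, at level zero, a decomposition as in 2) is to be expected from the
classical one over a two-dimensional local field. There is no such model in indefinite
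type. We view instead a point of $\I$ as a family of ultrametric norms on representations.
Two norms can always be interpolated, and the problem is to recognize the result as a
point of $\I$. It is solved by Theorem \ref{3.6}, which identifies $\I$ with a set of
norms compatible with tensor products.

For $GL_n$ such a description is due to O. Goldman and N. Iwahori \cite{GI63}, see also
\cite{BT84}. Tannakian versions for reductive groups were given by C. Cornut \cite{Co20}
and P. Ziegler \cite{Zi22}, and C. Mokler studied the Tannakian reconstruction of
Kac-Moody groups in characteristic $0$ \cite{Mo04}. In the reductive theory one asks the
norms to be compatible with exact sequences. Interpolation has no apparent reason to
preserve this condition when the residue characteristic is positive. Our main observation
is that it becomes unnecessary if one uses only tilting modules.

In section \ref{s1} we fix the notation and recall what is needed about $\I$. Section
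\ref{s2} constructs the tilting modules over $\Z$. In section \ref{s3} we identify the
hovel with a space of norms. The segments and the vectorial distance are defined in
section \ref{s4}, and section \ref{s5} is devoted to the Cartan decomposition. Barycenters
and fixed points are treated in section \ref{s6}.

\section{Split Kac-Moody groups and their hovels}\label{s1}

The references for this section are \cite[\S\S\ 2 to 5]{Ru16} and
\cite[\S\S\ 1, 3, 4, 5]{Ru17}; see also \cite{He26}.

\subsection{Root data and enveloping algebra}\label{1.1}

\quad{\bf 1)} Let $({\mathbb M},Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be a
root generating system with $\mathbb M$ symmetrizable. We suppose the $\alpha_i$ linearly
independent in $X=Y^*$ and the $\alpha_i^\vee$ linearly independent in $Y$. We write
$W^v$ for the Weyl group, $\Delta$ (resp.\ $\Phi$) for the set of roots (resp.\ real
roots), and $Q^+=\sum\Z_{\geq0}\alpha_i$. The monoid $X^+$ of dominant weights is
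finitely generated and generates the group $X$.

We fix $\xi\in Y$ with $\alpha_i(\xi)>0$ for all $i$, and a total order $\prec$ on the
group $X$ such that $\mu(\xi)<\nu(\xi)$ implies $\mu\prec\nu$. The words
\emph{greatest} and \emph{lowest}, applied to weights, refer to this order. In a finite
union of sets $\lambda-Q^+$, only finitely many elements are greater than a given one.

{\bf 2)} Let $\U=\U^-\U^0\U^+$ be the Tits enveloping algebra over $\Z$. The ring $\U^+$
(resp.\ $\U^-$) is generated by the divided powers $e_i^{(n)}$ (resp.\ $f_i^{(n)}$). The
graded dual $\cA=\bigoplus_{\beta\in Q^+}\cA_\beta$ of $\U^+$ is the ring of functions
on Mathieu's pro-unipotent group $U^{ma+}$. It is a polynomial ring over $\Z$ in
homogeneous variables $Z_j$ of degrees $\beta_j\in\Delta^+$ \cite[3.2]{Ru16}. For a ring
$R$, the group $U^{ma+}(R)={\rm Hom}(\cA,R)$ consists of the group-like elements of
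$\prod_\beta\U^+_\beta\otimes R$. One defines $U^{ma-}$ in the same way.

\subsection{The hovel}\label{1.2}

\quad{\bf 1)} The field $K$ is complete for a valuation $\omega$ with $\omega(K^*)=\Z$.
Its ring of integers is $\cO$, its residue field is $\kappa$, and $\varpi$ is a
uniformizer. Let $G$ be the group of $K$-points of Tits' Kac-Moody functor, with its
usual subgroups $T$, $N$, $U^\pm$ and $x_\alpha(K)$ for $\alpha\in\Phi$. We have
$U^\pm\subset U^{ma\pm}(K)$ and the Birkhoff decomposition $G=U^-NU^+$. Given
$w\in W^v$, any $u\in U^{ma+}(K)$ is a product $u_1u_2$, where $u_1\in U^+$ and $u_2$
involves only roots in $\Delta^+\cap w\Delta^+$.

{\bf 2)} The group $N$ acts on $\A=Y\otimes\R$. An element $t\in T$ acts as the
translation by the vector $\chi\mapsto-\omega(\chi(t))$, and the standard lifts
$\tilde s_i$ of the simple reflections act linearly. We write $\tilde w$ for a product of
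these lifts which represents $w\in W^v$. For $\eta\in Y$ we set
$t_\eta=\eta(\varpi^{-1})$; so $t_\eta.0=\eta$.

For $a\in\A$, let $N(a)$ be the fixer of $a$ in $N$ and let
$$U_a^{ma+}=\{u\in U^{ma+}(K)\mid \omega(Z_j(u))+\beta_j(a)\geq0\ \hbox{for all }j\}.$$
This is a group. The parahoric subgroup $G_a$ is generated by $N(a)$, $U_a^{ma+}\cap U^+$
and the $x_\alpha(r)$ with $\omega(r)+\alpha(a)\geq0$ \cite[5.1]{Ru17}. The hovel is
$\I=G\times\A/\!\sim$, where $(g,a)\sim(g',b)$ if there is $n\in N$ with $b=n.a$ and
$g^{-1}g'n\in G_a$. Its apartments are the sets $g.\A$. The group $G_a$ is the fixer of
$a$ and is transitive on the apartments containing $a$.

{\bf 3)} Each $U^\pm$-orbit in $\I$ meets $\A$ in one point; this defines the retractions
$\rho_{\pm\infty}:\I\to\A$. One writes $x\leq y$ if $x=g.a$ and $y=g.b$ with $b-a$ in
the Tits cone $\mathcal T$. This relation is transitive \cite{Ru11}. We call
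\emph{vertices} the points of $G.Y=G.0$ and \emph{rational points} those of
$G.(Y\otimes\Q)$.

\section{Tilting modules}\label{s2}

Lemmas \ref{2.3} and \ref{2.4} adapt to our setting well known constructions for
reductive groups, due to C. M. Ringel \cite{Ri91}, S. Donkin \cite{Do93} and, for the use
of canonical bases, G. Lusztig \cite{Lu93}. We give the proofs, as our modules have
infinite rank.

\subsection{Modules}\label{2.1}

\quad{\bf 1)} A \emph{module} will be a weight module $E=\bigoplus_{\mu\in X}E_\mu$ over
$\U$ such that each $E_\mu$ is free of finite rank over $\Z$, the weights lie in a finite
union of sets $\lambda-Q^+$, and the $f_i$ are locally nilpotent. A \emph{morphism} is a
$\U$-linear map. A tensor product of modules is a module. So is the restricted dual
$E^\tau=\bigoplus E_\mu^*$, on which $\U$ acts through the anti-involution $\tau$ that
exchanges $e_i$ and $f_i$ and fixes $\U^0$. We have
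$(E\otimes E')^\tau=E^\tau\otimes E'^\tau$.

We write $E_R=E\otimes R$. The group $G$ acts on $E_K$, the group $U^{ma+}(R)$ on $E_R$
and the group $U^{ma-}(R)$ on $\prod_\mu E_{\mu,R}$. These actions commute with morphisms
and tensor products. The space of linear forms $E^\tau_K$ is stable under composition
with the elements of $G$.

{\bf 2)} A weight vector is \emph{primitive} if it is killed by all $e_i^{(n)}$,
$n\geq1$. We set $C(E)=E/\sum_{i,\,n\geq1}f_i^{(n)}E$. A \emph{coprimitive form} of
weight $\mu$ on $E$ is a primitive vector in $E^\tau_\mu$, that is a linear form on
$C(E)_\mu$.

\subsection{Weyl modules}\label{2.2}

For $\lambda\in X^+$ let
$$V(\lambda)=\U^-\Big/\sum_{i,\ n>\lambda(\alpha_i^\vee)}\U^-f_i^{(n)},$$
a quotient of the Verma module over $\Z$; its generator is written $v_\lambda$. We use
one property of the canonical basis of $\U^-$: for all $i$ and $m$, each of the subgroups
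$\sum_{n\geq m}\U^-f_i^{(n)}$ and $\sum_{n\geq m}f_i^{(n)}\U^-$ is spanned by a subset of
this basis \cite[Th.\ 7]{Ka91}, \cite[14.3]{Lu93}. Hence $V(\lambda)$ is torsion free; it
is the usual $\Z$-form of the irreducible module of highest weight $\lambda$
\cite[10.4]{K90}. Over $\mathbb C$ every module is a direct sum of these irreducible
modules \cite[10.7]{K90}.

Let $z\neq0$ be a primitive vector of weight $\lambda$ in a subquotient of a module
(possibly with torsion). The set of weights of $\U z$ is $W^v$-stable and contained in
$\lambda-Q^+$. So $\lambda\in X^+$ and $f_i^{(n)}z=0$ for $n>\lambda(\alpha_i^\vee)$:
there is a morphism from $V(\lambda)$ sending $v_\lambda$ to $z$.

We say that a module $E$ is a \emph{$\Delta$-module} if $C(E)$ is torsion free, and a
\emph{tilting module} if $E$ and $E^\tau$ are both $\Delta$-modules.

\begin{lemm}\label{2.3}
a) A $\Delta$-module $E$ is the union of a finite or infinite chain of submodules
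$0=E^0\subset E^1\subset\cdots$ with $E^j/E^{j-1}\simeq V(\lambda_j)$ and
$\lambda_1\succeq\lambda_2\succeq\cdots$.

b) If $E'$ and $E/E'$ are $\Delta$-modules, then so is $E$, and $C(E')$ is a direct
summand of $C(E)$. A module which is an increasing union of $\Delta$-modules is a
$\Delta$-module.

c) A tensor product of $\Delta$-modules (resp.\ tilting modules) is a $\Delta$-module
(resp.\ a tilting module).
\end{lemm}

\begin{proof}
a) Lift a basis of $C(E)$ to vectors $z_j$ of weights
$\lambda_1\succeq\lambda_2\succeq\cdots$ and set $E^j=\sum_{l\leq j}\U^-z_l$. The $z_j$
generate $E$ over $\U^-$, so $E^{j-1}$ contains all $E_\nu$ with $\nu\succ\lambda_j$. By
induction $E^j$ is a submodule and $E^j/E^{j-1}$ is a quotient of $V(\lambda_j)$. By
complete reducibility the character of $E$ is the sum of those of the $V(\lambda_j)$. So
these quotient maps are injective.

b) The functor $C$ is right exact, commutes with increasing unions, and becomes exact
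over $\mathbb C$. As $C(E')$ is torsion free, $0\to C(E')\to C(E)\to C(E/E')\to0$ is
exact.

c) By the presentation of $V(\lambda)$, the map $z\mapsto v_\lambda\otimes z$ induces an
isomorphism
\begin{equation}\label{eq1}
E\Big/\sum_{i,\ n>\lambda(\alpha_i^\vee)}f_i^{(n)}E\ \simeq\ C(V(\lambda)\otimes E).
\end{equation}
For $E=V(\mu)$ the left side has as a basis a subset of the canonical basis. So
$V(\lambda)\otimes V(\mu)$ is a $\Delta$-module, and we apply a) and b) to each factor
in turn.
\end{proof}

\begin{lemm}\label{2.4}
a) If $E/E'$ is a $\Delta$-module, every morphism from $E'$ to a tilting module extends
to $E$.

b) Every $\Delta$-module $E$ embeds in a tilting module $\widetilde E$ such that
$\widetilde E/E$ is a $\Delta$-module, all of whose weights are of the form $\nu-\beta$
with $E_\nu\neq0$ and $\beta\in Q^+\setminus\{0\}$.
\end{lemm}

\begin{proof}
a) An extension of $V(\lambda)$ by $V(\mu)^\tau$ splits: if $\lambda\succeq\mu$ a lift of
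$v_\lambda$ is primitive, and otherwise we apply $\tau$. Now let $B$ be a module such
that all extensions of Weyl modules by $B$ split. Extending step by step along the chain
of \ref{2.3}a, we see that morphisms $E'\to B$ extend to $E$; in particular all
extensions of $\Delta$-modules by $B$ split. This applies to $B=V(\mu)^\tau$. Applying
$\tau$ to the conclusion, we see that it applies to every tilting module $B$.

b) Let $\delta_\mu=(e_i^{(n)}):E_\mu\to\bigoplus_{i,\,n\geq1}E_{\mu+n\alpha_i}$. The
cokernel of its transpose is $C(E^\tau)_\mu$. So $E$ is tilting if and only if the
cokernel of each $\delta_\mu$ is torsion free. Suppose this fails and let $\mu$ be the
greatest weight where it does. There are $z\in E_\mu$ and a prime $p$ such that
$\delta_\mu(z)/p$ is integral but not in the image of $\delta_\mu$. The class of $z/p$ in
$p^{-1}E/E$ is primitive, whence a morphism $V(\mu)\to p^{-1}E/E$. The fibre product of
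$p^{-1}E$ and $V(\mu)$ over $p^{-1}E/E$ is an extension of $V(\mu)$ by $E$. It has the
same weight spaces as $E$ in the weights greater than $\mu$, and the image of
$\delta_\mu$ has been enlarged by $\delta_\mu(z)/p$. After finitely many such steps the
cokernel of $\delta_\mu$ is torsion free, and we pass to the next weight. Each weight
space is modified finitely many times, so the union $\widetilde E$ is a module. It has
the required properties by \ref{2.3}b.
\end{proof}

\subsection{Pointed modules}\label{2.5}

A \emph{pointed module of weight} $\lambda\in X^+$ is a tilting module $P$ with weights
in $\lambda-Q^+$, together with a vector $v$ such that $P_\lambda=\Z v\neq0$. We write
$\ell$ for the linear form equal to $1$ on $v$ and to $0$ on the other weight spaces. By
\ref{2.4}b there are pointed modules of every dominant weight. If $P$ and $P'$ are
pointed, so are $P^\tau$ and $P\otimes P'$. By \ref{2.3}, $\U v\simeq V(\lambda)$ and
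$P/\U v$ is a $\Delta$-module.

We define $c=c_P:P\to\cA$ by $c(z)(x)=\ell(xz)$ for $x\in\U^+$. So $c(z)(u)=\ell(uz)$
for $u\in U^{ma+}(R)$, $c(v)=1$ and $c_{P\otimes P'}(z\otimes z')=c_P(z)c_{P'}(z')$.

\begin{prop}\label{2.6}
Let $E$ be a tilting module and $P$ a pointed module of weight $\lambda$.

a) Every primitive vector of weight $\lambda$ in $E$ is $\psi(v)$ for a morphism
$\psi:P\to E$. Every coprimitive form of weight $\lambda$ on $E$ is $\ell\circ\psi$ for
a morphism $\psi:E\to P$.

b) Let $\mu\in X$ and suppose all the $\lambda(\alpha_i^\vee)$ large enough (depending on
$E$ and $\mu$). For $\varphi\in E_\mu^*$ there is a coprimitive form $\tilde\varphi$ of
weight $\lambda+\mu$ on $P\otimes E$ with $\tilde\varphi(v\otimes\cdot)=\varphi$. For
$z\in E_\mu$ there is a primitive vector $\tilde z$ of weight $\lambda+\mu$ in
$P\otimes E$ with $(\ell\otimes1)(\tilde z)=z$.

c) The image $H(\lambda)\simeq V(\lambda)^\tau$ of $c_P$ is a direct summand of $\cA$
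which depends only on $\lambda$. It contains a given $\cA_\beta$ if all the
$\lambda(\alpha_i^\vee)$ are large enough. The kernel of $c_P$ is the image of a morphism
from a tilting module to $P$.
\end{prop}

\begin{proof}
In a) and b) the second assertion is the first one for $P^\tau$ and $E^\tau$. The first
assertion of a) follows from \ref{2.2} and \ref{2.4}a. For b), formula (\ref{eq1}) gives
$C(V(\lambda)\otimes E)_{\lambda+\mu}=E_\mu$ when $\lambda$ is large, and by \ref{2.3}
this is a direct summand of $C(P\otimes E)_{\lambda+\mu}$.

The map $c_P$ is the transpose of $\U^+\to P^\tau$, $x\mapsto\tau(x)\ell$, whose image is
the direct summand $V(\lambda)$ of the group $P^\tau$. This gives the assertions about
$H(\lambda)$ and shows that ${\rm Ker}\,c_P=(P^\tau/V(\lambda))^\tau$. We embed
$P^\tau/V(\lambda)$ in a tilting module by \ref{2.4}b and apply $\tau$.
\end{proof}

We grade $H(\lambda)$ as a quotient of $P$; so $H(\lambda)_\mu\subset\cA_{\lambda-\mu}$.
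As $P\otimes P'$ is pointed, the products of elements of $H(\lambda)$ and $H(\lambda')$
span $H(\lambda+\lambda')$. The next lemma amounts to the determination of the torus
fixed points in the multiprojective spectrum of $\bigoplus H(\lambda)$, for which see
also \cite[\S\,1]{Kt20}.

\begin{lemm}\label{2.7}
Let $\varphi_\lambda:H(\lambda)\to\kappa$, for $\lambda\in X^+$, be non zero additive
maps with $\varphi_{\lambda+\lambda'}(hh')=\varphi_\lambda(h)\varphi_{\lambda'}(h')$.
There is $w\in W^v$ such that, for all $\lambda$, the greatest weight on which
$\varphi_\lambda$ does not vanish is $w\lambda$.
\end{lemm}

\begin{proof}
Let $\mu(\lambda)$ be this weight; it is additive in $\lambda$. We use P. Littelmann's
standard monomial theorem \cite{Li98}. Over an algebraic closure of $\kappa$, the module
$H(\lambda)$ has a basis of vectors $p_\pi$ of weights $\pi(1)$, indexed by the
Lakshmibai-Seshadri paths $\pi$ of shape $\lambda$. The directions of such a path are a
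strictly decreasing sequence in $W^v\lambda$ for the Bruhat order. A basis of
$H(n\lambda)$ is formed by the products $p_{\pi_1}\cdots p_{\pi_n}$ in which the last
direction of each $\pi_j$ is greater than or equal to the first direction of $\pi_{j+1}$.

One of these products has weight $n\mu(\lambda)$ and is not killed by
$\varphi_{n\lambda}$. All its factors then have weight $\mu(\lambda)$. If $n$ exceeds the
rank of $H(\lambda)_{\mu(\lambda)}$, some path is repeated, hence has only one direction.
So $\mu(\lambda)\in W^v\lambda$.

Choose $\lambda_0$ regular and define $w$ by $\mu(\lambda_0)=w\lambda_0$. If
$\mu(\lambda_0+\lambda)=w'(\lambda_0+\lambda)$, then $\lambda_0+\lambda$ is the sum of
$w'^{-1}\mu(\lambda_0)\in\lambda_0-Q^+$ and $w'^{-1}\mu(\lambda)\in\lambda-Q^+$. So
$w'=w$ and $\mu(\lambda)=w\lambda$.
\end{proof}

A \emph{tensor automorphism over} $\kappa$ is a family $\theta$ of linear automorphisms
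of the spaces $E_\kappa$, for $E$ tilting, which commutes with morphisms and tensor
products. For $\eta\in\A$, the \emph{$\eta$-grading} of $E_\kappa$ gives the degree
$\mu(\eta)$ to $E_{\mu,\kappa}$.

\begin{coro}\label{2.8}
Let $\theta$ be a tensor automorphism over $\kappa$.

a) There is $w\in W^v$ such that $\ell(\theta\tilde wv)\neq0$ in every pointed module.

b) If $\theta$ carries the $\eta$-gradings to the $\eta'$-gradings, then
$\eta'\in W^v\eta$.
\end{coro}

\begin{proof}
By \ref{2.6}c the form $\ell\circ\theta$ on $P$ factors through $H(\lambda)$, and by
\ref{2.6}a the resulting map does not depend on $P$. Lemma \ref{2.7} applies to these
maps and gives a). In the situation of b) we get $(w\lambda)(\eta)=\lambda(\eta')$ for
all $\lambda\in X^+$.
\end{proof}

\section{The hovel as a space of norms}\label{s3}

\subsection{Norms}\label{3.1}

In this section $\Gamma$ is either $\R$ or the ordered group
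$\R[\varepsilon]=\R\oplus\R\varepsilon$, where $\varepsilon$ is positive and infinitely
small. The second choice will serve to study germs of paths.

Norms are written additively. A \emph{norm} on a $K$-vector space is a map $\sigma$ to
$\Gamma\cup\{+\infty\}$, infinite only at $0$, such that $\sigma(rz)=\omega(r)+\sigma(z)$
and $\sigma(z+z')\geq\min(\sigma(z),\sigma(z'))$. It is \emph{real} if $\Gamma=\R$. A
basis $(z_j)$ is \emph{orthogonal} if $\sigma(\sum r_jz_j)=\min\sigma(r_jz_j)$.

On a finite dimensional space, two real norms have a common orthogonal basis
\cite{GI63}, \cite[\S\,1]{BT84}. A norm with values in $\R[\varepsilon]$ also has an
orthogonal basis. Indeed its real part $\sigma'$ has one, and the coefficient of
$\varepsilon$ defines a filtration on each $\kappa$-vector space
$\{\sigma'\geq r\}/\{\sigma'>r\}$; one lifts bases adapted to these filtrations, for
$r\in[0,1[$. By the usual exchange argument, an orthogonal basis of a subspace extends to
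an orthogonal basis. The norm $\sigma\otimes\sigma'$ is the one for which products of
orthogonal bases are orthogonal, with
$(\sigma\otimes\sigma')(z\otimes z')=\sigma(z)+\sigma'(z')$. It is compatible with
restriction to subspaces, hence defined in any dimension.

\subsection{Tensor norms}\label{3.2}

\quad{\bf 1) Definition.} A \emph{tensor norm} $\sigma$ is a family of norms on the
spaces $E_K$, for all tilting modules $E$, such that:

(N1) $\sigma(\psi(z))\geq\sigma(z)$ for every morphism $\psi$ of tilting modules;

(N2) the norm on $(E\otimes E')_K$ is the tensor product of the norms on $E_K$ and $E'_K$.

\noindent The groups $G$ and $U^{ma+}(K)$ act on tensor norms by
$(g\sigma)(z)=\sigma(g^{-1}z)$.

{\bf 2)} We write $\omega$ for the norm on $E_{\mu,K}$ (or on $\cA_{\beta,K}$) in which a
$\Z$-basis is orthogonal, with all its vectors of norm $0$. Each $a\in Y\otimes\Gamma$
defines a tensor norm
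$$\sigma_a\Big(\sum z_\mu\Big)=\min_\mu\big(\omega(z_\mu)+\mu(a)\big).$$

{\bf 3)} Let $\sigma$ be a tensor norm. By \ref{2.6}a, two pointed modules of the same
weight $\lambda$ are related by morphisms in both directions which respect $v$ and
$\ell$. So $\sigma(v)$ depends only on $\lambda$, and by (N2) it is additive in
$\lambda$. We define $\rho(\sigma)\in Y\otimes\Gamma$ by
$\sigma(v)=\lambda(\rho(\sigma))$.

We say that $\sigma$ is \emph{attained} if, for each pointed module $P$, it has a maximum
on the affine hyperplane $\{\ell=1\}$ of $P_K$. This maximum $m(\lambda)$ depends only on
$\lambda$, and $\omega(\ell(z))\geq\sigma(z)-m(\lambda)$ for all $z$. Using orthogonal
bases one sees that $m(\lambda)$ is additive in $\lambda$.

\begin{lemm}\label{3.3}
Let $\sigma$ be a tensor norm and $a=\rho(\sigma)$. Suppose that
$\omega(\ell(z))\geq\sigma(z)-\lambda(a)$ for every pointed module $P$ of weight
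$\lambda$ and every $z\in P_K$. Then $\sigma=\sigma_a$.
\end{lemm}

\begin{proof}
Let $E$ be tilting, $\mu\in X$, and choose $P$ as in \ref{2.6}b with $\lambda+\mu$
dominant. For $\varphi\in E_\mu^*$, the form $\tilde\varphi$ factors through a pointed
module of weight $\lambda+\mu$ (\ref{2.6}a). Hence, for $z\in E_K$,
$$\omega(\varphi(z))=\omega(\tilde\varphi(v\otimes z))\geq
\sigma(v\otimes z)-(\lambda+\mu)(a)=\sigma(z)-\mu(a).$$
This means $\sigma\leq\sigma_a$. For $z\in E_\mu$ we have
$\sigma(\tilde z)\geq(\lambda+\mu)(a)$, again by \ref{2.6}a. By (N2) and the hypothesis,
$\sigma(z)=\sigma((\ell\otimes1)\tilde z)\geq\sigma(\tilde z)-\lambda(a)\geq\mu(a)$. So
$\sigma\geq\sigma_a$.
\end{proof}

\begin{prop}\label{3.4}
Every tensor norm $\sigma$ is equal to $u\sigma_a$, with $a=\rho(\sigma)$ and some
$u\in U^{ma+}(K)$.
\end{prop}

\begin{proof}
1) For $z\in E_{\mu,K}$, let $\sigma'(z)$ be the maximum of $\sigma$ on
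$z+\bigoplus_{\nu\succ\mu}E_{\nu,K}$. We extend $\sigma'$ to $E_K$ by making the weight
spaces orthogonal. It satisfies (N1). Choose an orthogonal basis for $\sigma$ which
contains a basis of each of the finite dimensional spaces
$\bigoplus_{\nu\succeq\mu}E_{\nu,K}$. The lowest weight components of its vectors are an
orthogonal basis for $\sigma'$, with the same values. As $\prec$ is a group order, the
product of two such bases is again one. So $\sigma'$ is a tensor norm, and
$\sigma'=\sigma_a$ by \ref{3.3}. In other words:

\smallskip
$(*)$ if $z\neq0$ has lowest component $z_\mu$, then
$\sigma(z)\leq\omega(z_\mu)+\mu(a)$; every non zero weight vector $z_\mu$ is the lowest
component of some $z$ for which this is an equality.
\smallskip

2) For $\gamma\in\Gamma$, let $\cA^\gamma\subset\cA_K$ be the set of all $c_P(z)$, where
$P$ is pointed of some weight $\lambda$ and $z\in P_K$ satisfies
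$\sigma(z)\geq\gamma+\lambda(a)$. It is an additive group, because
$c(z)+c(z')=c(z\otimes v'+v\otimes z')$. Moreover
$\cA^\gamma\cA^{\gamma'}\subset\cA^{\gamma+\gamma'}$ and $r\in\cA^{\omega(r)}$ for
$r\in K^*$. The \emph{leading term} of $h\in\cA_K$ is its homogeneous component of
greatest degree. By \ref{2.6}c and $(*)$, each variable $Z_j$ is the leading term of some
$\widetilde Z_j\in\cA^{-\beta_j(a)}$.

We claim that, if $h\in\cA^\gamma$ has leading term $h_\beta\neq0$, then
\begin{equation}\label{eq2}
\omega(h_\beta)\geq\gamma+\beta(a).
\end{equation}
Write $h=c_P(z)$ with $\sigma(z)\geq\gamma+\lambda(a)$ and, $P$ being fixed, with the
weight $\mu$ of the lowest component of $z$ as great as possible. Suppose $c(z_\mu)=0$.
By \ref{2.6}c there are a morphism $\psi:E\to P$ with $E$ tilting and
$z'_\mu\in E_{\mu,K}$ such that $\psi(z'_\mu)=z_\mu$ and $\omega(z'_\mu)=\omega(z_\mu)$.
By $(*)$, $z'_\mu$ is the lowest component of some $z'$ with $\sigma(z')\geq\sigma(z)$.
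Then $z-\psi(z')$ contradicts the choice of $z$. So $h_\beta=c(z_\mu)$ with
$\beta=\lambda-\mu$, and (\ref{eq2}) follows from $(*)$.

3) The monomials in the $\widetilde Z_j$ are a basis of $\cA_K$. So there is a
$K$-algebra homomorphism $\chi:\cA_K\to K$ which kills all the $\widetilde Z_j$. Let
$h\in\cA^\gamma$ have a non constant leading term $\sum r_nZ^n$. By (\ref{eq2}),
$\sum r_n\widetilde Z^n$ lies in $\cA^\gamma\cap{\rm Ker}\,\chi$, and we subtract it from
$h$. After finitely many steps we reach the constant $\chi(h)$, so
$\omega(\chi(h))\geq\gamma$ by (\ref{eq2}).

Now $\chi$ is the evaluation at a point $u^{-1}$ of $U^{ma+}(K)$, and we have proved that
$\omega(\ell(u^{-1}z))\geq\sigma(z)-\lambda(a)$. As $u$ fixes $v$, Lemma \ref{3.3} gives
$u^{-1}\sigma=\sigma_a$.
\end{proof}

\begin{prop}\label{3.5}
Every attained tensor norm $\sigma$ is equal to $g\sigma_b$ for some $g\in G$ and
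$b\in Y\otimes\Gamma$.
\end{prop}

\begin{proof}
Write $\sigma=u\sigma_a$ as above. We have $\omega(\ell(uz))\geq\sigma_a(z)-m(\lambda)$
on $P_K$, with equality for some $z\neq0$, hence for some vector of a $\Z$-basis of
weight vectors. So $\omega(h(u))\geq\mu(a)-m(\lambda)$ for $h\in H(\lambda)_\mu$, and for
each $\lambda$ equality occurs. Let $\varphi_\lambda(h)$ be the class in $\kappa$ of
$\varpi^{m(\lambda)-\mu(a)}h(u)$ if the exponent is an integer, and $0$ otherwise. As $m$
is additive, these maps satisfy the hypotheses of \ref{2.7}. We get $w\in W^v$ such that,
in every pointed module, the vector $z_0=u\tilde wv$ satisfies
$$\omega(\ell(z_0))=\sigma(z_0)-m(\lambda).$$

Write $u=u_1u_2$ as in \ref{1.2}.1. The weights of $P$ lie in $w\lambda-wQ^+$, so $u_2$
fixes $\tilde wv$ and $z_0=u_1\tilde wv$. Let $u_1\tilde w=u^-nu^+$ be a Birkhoff
decomposition in $G$. As $\ell(nv)=\ell(z_0)\neq0$ for regular $\lambda$, we have
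$n\in T$. The element $g=u^-n$ of $G$ satisfies $gv=z_0$ and
$\ell\circ g=\ell(z_0)\ell$. For $\sigma'=g^{-1}\sigma$ and $z\in P_K$ we find
$$\omega(\ell(z))=\omega(\ell(gz))-\omega(\ell(z_0))\geq\sigma(gz)-\sigma(z_0)
=\sigma'(z)-\sigma'(v).$$
So Lemma \ref{3.3} applies to $\sigma'$.
\end{proof}

\begin{theo}\label{3.6}
The formula $\sigma_{g.a}=g\sigma_a$ defines a $G$-equivariant bijection
$x\mapsto\sigma_x$ from the hovel $\I$ onto the set of attained real tensor norms. For
the norm $\sigma_x$ we have $\sigma_x(v)=\lambda(\rho_{+\infty}(x))$ and
$m(\lambda)=\lambda(\rho_{-\infty}(x))$.
\end{theo}

\begin{proof}
The fixer of $\sigma_a$ in $U^{ma+}(K)$ is $U_a^{ma+}$. Indeed, the component in
$\U^+_\beta\otimes K$ of an element of $U_a^{ma+}$ has valuation at least $-\beta(a)$, so
this group fixes $\sigma_a$. Conversely, if $u$ fixes $\sigma_a$, then
$\omega(c(z)(u))\geq\sigma_a(z)-\lambda(a)$, and \ref{2.6}c gives
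$\omega(Z_j(u))\geq-\beta_j(a)$. In the same way $x_\alpha(r)$ fixes $\sigma_a$ when
$\omega(r)+\alpha(a)\geq0$. One checks on $T$ and the $\tilde s_i$ that
$n\sigma_a=\sigma_{n.a}$ for $n\in N$. So $G_a$ fixes $\sigma_a$ and the map is well
defined.

The two formulas hold on $\A$, hence on $\I$, because $U^+$ fixes $v$ and $U^-$ fixes
$\ell$. This also shows that $\sigma_x$ is attained. If $\sigma_a=\sigma_{u.b}$ with
$a,b\in\A$ and $u\in U^+$, the first formula gives $a=b$; then
$u\in U_a^{ma+}\cap U^+\subset G_a$. So the map is injective. It is onto by \ref{3.5}.
\end{proof}

\begin{NB}
Every $\varphi\in E_K^\tau$ is continuous for $\sigma_x$: the function
$\sigma_x-\omega\circ\varphi$ is bounded above on $E_K\setminus\{0\}$. This is clear for
$x\in\A$, and $E^\tau_K$ is $G$-stable.
\end{NB}

\section{Segments and vectorial distance}\label{s4}

\subsection{Interpolation}\label{4.1}

Let $x,y$ be rational points of $\I$. From here to the end of section \ref{s5} we write
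$\sigma^0=\sigma_x$ and $\sigma^1=\sigma_y$. These norms take their values in a group
$D=\frac1d\Z$, with $d=1$ if $x$ and $y$ are vertices. For $E$ tilting and $p,q\in D$ we
set
$$M_{p,q}=\{z\in E_K\mid\sigma^0(z)\geq p,\ \sigma^1(z)\geq q\}.$$

Let $t\in\R[\varepsilon]$ with $0\leq t\leq1$, and let $F\subset E_K$ be a finite
dimensional subspace. Choose a basis $(z_j)$ of $F$ which is orthogonal for $\sigma^0$
and for $\sigma^1$. Let $\sigma_F^t$ be the norm on $F$ for which this basis is
orthogonal, with $\sigma^t_F(z_j)=(1-t)\sigma^0(z_j)+t\sigma^1(z_j)$. It is the smallest
norm on $F$ which is greater than or equal to the function $(1-t)\sigma^0+t\sigma^1$.
Hence it does not depend on the basis, and $\sigma_F^t(z)$ increases with $F$. This is the
ultrametric form of the geometric mean of two Hermitian forms.

We shall meet functions of $t$ which are the minimum, or the maximum, of finitely many
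real affine functions. The value of such a function at $t_0\pm\varepsilon$ records its
value and its right or left derivative at the real number $t_0$.

\begin{lemm}\label{4.2}
Let $z\in E_K\setminus\{0\}$ and $p=\sigma^0(z)$. The function $t\mapsto\sigma_F^t(z)$ is
independent of $F$ for $F$ large enough; we write it $t\mapsto\sigma^t(z)$. Its right
derivative at $0$ is the greatest $n\in D$ such that $z\in M_{p,p+n}+\{\sigma^0>p\}$.
\end{lemm}

\begin{proof}
The function $t\mapsto\sigma^t_F(z)$ is the minimum of finitely many affine functions
with coefficients in $D$. Its values at $0$ and $1$ are $\sigma^0(z)$ and $\sigma^1(z)$.
Let $n$ be its right derivative at $0$. Expand $z$ in the basis $(z_j)$ and let $z'$ be
the sum of the terms on which $\sigma^0$ equals $p$. Then $z'\in M_{p,p+n}$ and
$\sigma^0(z-z')>p$. Conversely, any decomposition $z=z'+(z-z')$ with these two properties
and $z'\in F$ gives $\sigma_F^t(z)\geq p+nt$ for small $t$.

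Write $\sigma^0=g\sigma_a$. A suitable multiple of a coordinate form, composed with
$g^{-1}$, is a form $\varphi\in E^\tau_K$ with $\varphi(z)=1$ and
$\omega\circ\varphi\geq\sigma^0-p$. Then $\omega(\varphi(z'))=0$. As $\varphi$ is
continuous for $\sigma^1$, the number $p+n\leq\sigma^1(z')$ is bounded above
independently of $F$. Symmetrically the left derivative at $1$ is bounded below. So the
slopes of the affine pieces of our concave functions, and then their constant terms, lie
in a bounded subset of $D$. There are only finitely many such functions, and they
increase with $F$.
\end{proof}

\begin{lemm}\label{4.3}
For $t\in\R[\varepsilon]$ with $0\leq t\leq1$, the family $\sigma^t$ is an attained
tensor norm. Its maximum $m_t(\lambda)$ on $\{\ell=1\}$ is, as a function of $t$, the
maximum of finitely many real affine functions.
\end{lemm}

\begin{proof}
On $E_K$, $\sigma^t$ is the smallest norm greater than or equal to
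$(1-t)\sigma^0+t\sigma^1$. Explicitly, $\sigma^t(z)\geq\gamma$ if and only if $z$ is a
finite sum of vectors $z'$ with $(1-t)\sigma^0(z')+t\sigma^1(z')\geq\gamma$. This gives
(N1). On a given finite dimensional subspace we have $\sigma_F^t=\sigma^t$ for $F$ large,
since it is enough to have equality on a basis which is orthogonal for $\sigma^t$. As
$\sigma^t_{F\otimes F'}=\sigma_F^t\otimes\sigma^t_{F'}$, we get (N2).

Let $P$ be pointed and $\Omega=\{(\sigma^0(z),\sigma^1(z))\mid\ell(z)=1\}\subset D^2$.
Both coordinates are bounded above on $\Omega$. By Dickson's lemma there is a finite
subset $\Omega_0$ such that each element of $\Omega$ is coordinatewise at most an element
of $\Omega_0$. Let $\ell(z)=1$ and write $z$ as a sum as above, with
$\gamma=\sigma^t(z)$. One of the terms $z'$ has $\omega(\ell(z'))\leq0$, and
$z'/\ell(z')$ gives a pair $(p,q)\in\Omega$ with $(1-t)p+tq\geq\sigma^t(z)$. So the
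maximum exists and equals $\max_{(p,q)\in\Omega_0}((1-t)p+tq)$.
\end{proof}

By \ref{3.6}, for real $t\in[0,1]$ there is a unique point $\gamma_{x,y}(t)$ of $\I$
whose norm is $\sigma^t$. We call $\gamma_{x,y}$ the \emph{segment} from $x$ to $y$.

\begin{theo}\label{4.4}
Let $x$ and $y$ be any two rational points of $\I$.

a) The path $\gamma_{x,y}$ goes from $x$ to $y$. We have
$\gamma_{y,x}(t)=\gamma_{x,y}(1-t)$ and $\gamma_{g.x,g.y}=g.\gamma_{x,y}$ for $g\in G$.
If an apartment contains $x$ and $y$, then $\gamma_{x,y}(t)=(1-t)x+ty$ in this apartment.

b) There are a subdivision $0=t_0<\cdots<t_r=1$, elements $g_j\in G$ and
$a_j,\eta_j\in Y\otimes D$ such that $\gamma_{x,y}(t)=g_j.(a_j+t\eta_j)$ for
$t\in[t_{j-1},t_j]$.

c) All the $\eta_j$ lie in one $W^v$-orbit, which depends only on $x$ and $y$. We write
it $d^v(x,y)$.

d) For $\lambda\in X^+$, the function $\lambda\circ\rho_{+\infty}\circ\gamma_{x,y}$ is
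concave and the function $\lambda\circ\rho_{-\infty}\circ\gamma_{x,y}$ is convex.
\end{theo}

\begin{proof}
a) is clear; for $x,y\in\A$ one takes for $F$ a finite sum of weight spaces. Part d)
follows from \ref{3.6}, \ref{4.2} and \ref{4.3}.

b) Let $s\in[0,1[$. By \ref{4.3} and \ref{3.5} we have
$\sigma^{s+\varepsilon}=g\sigma_b$ with $g\in G$ and $b\in Y\otimes\R[\varepsilon]$.
After translating $x$ and $y$ we may suppose $g=1$. For each $\lambda\in X^+$, the
piecewise affine functions $\sigma^t(v)$ and $m_t(\lambda)$ then agree at
$t=s+\varepsilon$. So they are equal and affine, with coefficients in $D$, on a real
interval $[s,s']$ with $s'>s$. They are additive in $\lambda$ and $X^+$ is finitely
generated; so $s'$ may be chosen independent of $\lambda$, and their common value is
$\lambda(a+t\eta)$ with $a,\eta\in Y\otimes D$. By Lemma \ref{3.3},
$\sigma^t=\sigma_{a+t\eta}$ for $t\in[s,s']$. We argue likewise at $s-\varepsilon$ for
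$s\in\,]0,1]$, and conclude by compactness.

c) Set $\gr^{p,q}(E)=M_{p,q}/(M_{p+1/d,\,q}+M_{p,\,q+1/d})$. The direct sum of these
spaces is a module over $\kappa[\varpi^{\pm1}]$, where $\varpi$ has bidegree $(1,1)$. Its
quotient
$$\gr(E)=\Big(\bigoplus_{p,q}\gr^{p,q}(E)\Big)\Big/(\varpi-1)$$
is graded by $q-p$. It is functorial in $E$, with natural maps
$\gr(E)\otimes\gr(E')\to\gr(E\otimes E')$.

Let $t=s+\varepsilon$ with $s\in[t_{j-1},t_j[$. Then $0<t<1$ and the map
$(p,q)\mapsto\gamma=p+t(q-p)$ is injective. The natural map
$$\gr^{p,q}(E)\longrightarrow\{\sigma^t\geq\gamma\}/\{\sigma^t>\gamma\}$$
is bijective: this is seen in the basis $(z_j)$ when $E_K$ and $\sigma^t$ are replaced by
$F$ and $\sigma^t_F$, and both sides are the direct limits over $F$. But
$\sigma^t=g_j\sigma_{a_j+t\eta_j}$, and $q-p$ is the coefficient of $\varepsilon$ in
$\gamma$. So $g_j$ identifies $E_\kappa$, with its $\eta_j$-grading, with $\gr(E)$; this
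is compatible with morphisms and tensor products. Two such identifications differ by a
tensor automorphism over $\kappa$, and \ref{2.8}b applies.
\end{proof}

\begin{conses}\label{4.5}
1) The map $d^v$ is $G$-invariant and $d^v(y,x)=-d^v(x,y)$. For $a,b\in Y\otimes\Q$ we
have $d^v(a,b)=W^v(b-a)$; so it extends the vectorial distance of \cite{GR14}, which is
defined when $x\leq y$. Conversely, if $d^v(x,y)\subset\mathcal T$, then $x\leq y$, by
b), c) and the transitivity of $\leq$.

2) We get a partition
$$G=\bigsqcup_{\eta\in Y/W^v}G^{(\eta)},\qquad
G^{(\eta)}=\{g\in G\mid d^v(0,g.0)=W^v\eta\},$$
into non empty unions of double cosets under $G_0$. By 1),
$G^{(\eta)}=G_0t_\eta G_0$ when $\eta\in\pm\mathcal T$.

3) An element of $G$ which fixes two rational points fixes pointwise the broken line
joining them. An element which exchanges them fixes the rational point
$\gamma_{x,y}(1/2)$.
\end{conses}

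\section{The Cartan decomposition}\label{s5}

\subsection{The completion of $G_0$}\label{5.1}

For $E$ tilting, let $\widehat E$ be the $\varpi$-adic completion of $E_\cO$. Its
elements are the series $\sum z_\mu$ with $z_\mu\in E_{\mu,\cO}$ tending to $0$. It is
the unit ball of the Banach space $\widehat E_K$. We define $\widehat G_0$ as the group
of the families $k=(k_E)$ of $\cO$-linear automorphisms of the $\widehat E$ which commute
with morphisms and satisfy $k(z\otimes z')=kz\otimes kz'$. The elements of $G_0$ and of
$U^{ma+}(\cO)$ define elements of $\widehat G_0$.

Let $\widehat U^-_0$ be the group of the $u\in U^{ma-}(\cO)$ such that
$u\widehat E=\widehat E$ for all $E$. The next proposition shows that nothing else occurs
in $\widehat G_0$. It is the completed form of the decomposition
$G_0=U_0^{nm-}.U_0^{pm+}.N(0)$ of \cite[5.1]{Ru17}. In particular $\widehat G_0=G_0$ when
$G$ is reductive.

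\begin{prop}\label{5.2}
We have $\widehat G_0=\widehat U_0^-.\,U^{ma+}(\cO).\,N(0)$.
\end{prop}

\begin{proof}
Let $k\in\widehat G_0$. We apply \ref{2.8}a to its reduction modulo $\varpi$. After
multiplying $k$ on the right by some $\tilde w$, the numbers $\ell(kv)$ are units. They
depend only on $\lambda$, and multiplicatively; so we make them equal to $1$ with an
element of $Y\otimes\cO^*$. As in \ref{2.8}, the forms $\ell\circ k$ define
multiplicative maps $H(\lambda)\to\cO$. These send $1$ to $1$, hence glue to a ring
homomorphism $\cA\to\cO$, that is to a point $u^+\in U^{ma+}(\cO)$. Replacing $k$ by
$k(u^+)^{-1}$, we may suppose $\ell\circ k=\ell$.

By \ref{2.4}b applied to $P/\U v$, the vector $kv$ lies in the completion of
$\U v=V(\lambda)$. So it is a linear form on $V(\lambda)^\tau$, and the same gluing gives
$u^-\in U^{ma-}(\cO)$ with $kv=u^-v$ in all pointed modules. The maps
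$k'=(u^-)^{-1}k:E\to\prod E_{\mu,\cO}$ commute with morphisms and tensor products and fix
$v$ and $\ell$. By \ref{2.6}a they fix all coprimitive forms. With the notation of
\ref{2.6}b,
$\varphi(k'z)=\tilde\varphi(k'(v\otimes z))=\tilde\varphi(v\otimes z)=\varphi(z)$. So
$k=u^-$, and this element lies in $\widehat U_0^-$.
\end{proof}

An element $g$ of $G$ is in general an unbounded operator on $\widehat E_K$, with dense
domain $E_K$. We write $\overline g$ for the closure of its graph in
$\widehat E_K\times\widehat E_K$. For example $\overline{t_\eta}$ is the closed operator
$\sum z_\mu\mapsto\sum\varpi^{-\mu(\eta)}z_\mu$, defined when both series converge.

\begin{theo}\label{5.3}
Let $g$ be any element of $G$. There are $\eta\in Y$ and $k,k'\in\widehat G_0$ such that
$$\overline g=k\circ\overline{t_\eta}\circ k'$$
on $\widehat E_K$, for every tilting module $E$. The orbit $W^v\eta$ is uniquely
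determined by $g$; it is $d^v(0,g.0)$.
\end{theo}

\begin{proof}
We apply section \ref{s4} to $x=0$ and $y=g.0$. The unit balls of $\sigma^0$ and
$\sigma^1$ are $L=E_\cO$ and $L'=gE_\cO$. We set $M_n=M_{0,n}=L\cap\varpi^nL'$. A bar over
an $\cO$-module means reduction modulo $\varpi$, and a hat means $\varpi$-adic completion.

\smallskip
1) \emph{The two ends of the segment.} By \ref{4.4}b there are $g_1,g_2\in G$ and
$\eta,\eta'\in Y$ such that $\gamma_{x,y}(t)=g_1.(t\eta)$ and
$\gamma_{x,y}(1-t)=g_2.(-t\eta')$ for small $t\geq0$. We have $g_1E_\cO=L$ and
$g_2E_\cO=L'$, whence two gradings
$$L_n=g_1\bigoplus_{\mu(\eta)=n}E_{\mu,\cO},\qquad
L'_n=g_2\bigoplus_{\mu(\eta')=n}E_{\mu,\cO}$$
of $L$ and $L'$. They are compatible with morphisms and tensor products. We use the
notations $L_{\geq n}$, $L'_{<n}$, \dots\ for partial sums and $pr_{\geq n}$,
$pr'_{<n}$, \dots\ for the projections on them. By the last assertion of \ref{4.2},
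applied to $(x,y)$ and to $(y,x)$, the image of $M_n$ in $\overline L$ is
$\overline L_{\geq n}$ and the image of $\varpi^{-n}M_n$ in $\overline{L'}$ is
$\overline{L'}_{\leq n}$.

The kernel of the surjection $\overline M_n\to\overline L_{\geq n}$ is
$\varpi M_{n-1}/\varpi M_n$. Multiplication by $\varpi^{-n}$ maps it isomorphically onto
$\overline{L'}_{<n}$. So the map $z\mapsto(pr_{\geq n}z,\,pr'_{<n}\varpi^{-n}z)$ from
$M_n$ to $L_{\geq n}\oplus L'_{<n}$ is bijective modulo $\varpi$. These modules are
torsion free, so it induces an isomorphism
$$\Psi_n:\widehat M_n\longrightarrow\widehat L_{\geq n}\oplus\widehat{L'}_{<n}.$$
Symmetrically, $(pr_{>n},\,pr'_{\leq n}\varpi^{-n})$ is an isomorphism from
$\widehat M_n$ onto $\widehat L_{>n}\oplus\widehat{L'}_{\leq n}$.

\smallskip
2) \emph{A splitting.} Let $\cG$ be the closure of the diagonal $E_K$ in
$\widehat L_K\times\widehat{L'}_K$. Then
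$\widehat M_n=\cG\cap(\widehat L\times\varpi^n\widehat{L'})$. We set
$$\Pi_n=\cG\cap\big(\widehat L_{\leq n}\times\varpi^n\widehat{L'}_{\geq n}\big)
=\Psi_n^{-1}(\widehat L_n\oplus0).$$
For $z\in\widehat L_n$, there is a unique element $(k_1z,\varpi^nk_2z)$ of $\Pi_n$ with
$pr_n(k_1z)=z$. The reduction of $k_1z$ lies in
$\overline L_{\geq n}\cap\overline L_{\leq n}$, so $k_1z\equiv z$ modulo $\varpi$. By the
symmetric statement, $pr'_n\circ k_2$ is an isomorphism from $\widehat L_n$ onto
$\widehat{L'}_n$, and $k_2z\equiv pr'_n(k_2z)$ modulo $\varpi$. Summing over $n$, we get
$\cO$-linear maps $k_1:\widehat L\to\widehat L$ and $k_2:\widehat L\to\widehat{L'}$. They
are bijective modulo $\varpi$, hence bijective.

A morphism $E\to E'$ sends $\Pi_n(E)$ into $\Pi_n(E')$. The tensor product sends
$\Pi_n(E)\times\Pi_{n'}(E')$ into $\Pi_{n+n'}(E\otimes E')$, and
$pr_{n+n'}(k_1z\otimes k_1z')=z\otimes z'$. By uniqueness, $k_1$ and $k_2$ commute with
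morphisms and tensor products. So $k=k_1g_1$ and $k'=(g^{-1}k_2g_1)^{-1}$ are in
$\widehat G_0$.

\smallskip
3) \emph{The splitting exhausts $\cG$.} The closed subspace of $\cG$ spanned by the
$\Pi_n$ is
$$\cG'=\Big\{\Big(k_1\sum z_n,\ k_2\sum\varpi^nz_n\Big)\ \Big|\
z_n\in\widehat L_n\otimes K,\ z_n\to0,\ \varpi^nz_n\to0\Big\}.$$
The closed submodule $\cG'\cap\widehat M_0$ contains $\Pi_n$ for $n\geq0$ and
$\varpi^{-n}\Pi_n$ for $n<0$. Modulo $\varpi$, the map $\Psi_0$ sends these onto
$\overline L_n\oplus0$ and $0\oplus\overline{L'}_n$ respectively. So this submodule
surjects onto $\widehat M_0/\varpi\widehat M_0$ and is equal to $\widehat M_0$. Hence
$\cG'=\cG$. As $\overline g=\{(g^{-1}z',z)\mid(z,z')\in\cG\}$, this is the formula
$\overline g=k\circ\overline{t_\eta}\circ k'$.

\smallskip
4) \emph{Uniqueness.} The degree $n$ part of the graded space $\gr(E)$ of the proof of
\ref{4.4}c is
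$$M_n/(\varpi M_{n-1}+M_{n+1})=\widehat M_n/(\varpi\widehat M_{n-1}+\widehat M_{n+1}),$$
and $\widehat M_n$ is identified with
$\overline g\cap(\varpi^n\widehat E\times\widehat E)$. So any formula
$\overline g=k\circ\overline{t_\zeta}\circ k'$ with $k,k'\in\widehat G_0$ identifies
$\gr(E)$ with $E_\kappa$ and its $\zeta$-grading, compatibly with morphisms and tensor
products. By \ref{2.8}b, $\zeta\in d^v(0,g.0)$.
\end{proof}

\begin{remas}\label{5.4}
1) Thus the sets $G^{(\eta)}$ of \ref{4.5}.2 are the traces on $G$ of the double cosets
under $\widehat G_0$. For $g\in G^{(\eta)}$, the completed lattices of $E_\cO$ and
$gE_\cO$ have elementary divisors: these are the $\varpi^{-\mu(\eta)}$, where $\mu$ runs
over the weights of $E$ with their multiplicities.

2) We have used modules whose weights are bounded above. Exchanging the positive and
negative roots gives a second system of segments and a second decomposition. The two
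agree for pairs of points in an apartment; we make no such claim for the other pairs.
\end{remas}

\section{Barycenters and fixed points}\label{s6}

All norms in this section are real.

\subsection{The completed hovel}\label{6.1}

The fixed point theorem of \cite[3.2]{BT72} needs a complete building, and we also have
to add some limit points. Let $\widehat\I$ be the set of the tensor norms for which all
the forms in $E^\tau_K$ are continuous, for every tilting module $E$. It is $G$-stable
and contains $\I$ by \ref{3.6}. Its points are origins of open generic rays of $\I$:

\begin{prop*}
Let $\sigma=u\sigma_a\in\widehat\I$, as in \ref{3.4}. For $s>0$ the norm
$u\sigma_{a+s\xi}$ is a point $x_s$ of $\I$, and $(x_{s'})_{s'\geq s}$ is a ray of an
apartment of $\I$. These norms converge pointwise to $\sigma$ when $s\to0$. If
$a\in Y\otimes\Q$, then $\sigma\in\I$.
\end{prop*}

\begin{proof}
Let $(z_j)$ be a $\Z$-basis of a pointed module, made of vectors of weights $\mu_j$. The
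supremum of $u\sigma_{a+s\xi}$ on $\{\ell=1\}$ is the supremum of the numbers
$\mu_j(a)-\omega(\ell(uz_j))+s\mu_j(\xi)$, and it is attained if the latter is. For $s=0$
these numbers are bounded above. So for $s>0$ only finitely many of them exceed a given
bound, and there is a maximum. There is also one for $s=0$ if $a$ is rational. Now
\ref{3.6} applies and $x_s=u_s.(a+s\xi)$ with $u_s\in U^+$. By the proof of \ref{3.6},
$u_s^{-1}u$ lies in $U^{ma+}_{a+s\xi}$, hence in $U^{ma+}_{a+s'\xi}$ for $s'\geq s$. So
$x_{s'}=u_s.(a+s'\xi)$. The convergence is clear.
\end{proof}

\subsection{Barycenters in finite dimension}\label{6.2}

We fix positive numbers $m_1,\ldots,m_n$ with sum $1$. The norms on a finite dimensional
space $F$ form the extended Bruhat-Tits building of $GL(F)$. It is a complete CAT(0)
space, whose geodesics are given by the interpolation of \ref{4.1}. The \emph{barycenter}
of norms $\sigma_1,\ldots,\sigma_n$ is the point which minimizes the sum of the squared
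distances to them, weighted by the $m_i$. It has two properties.

\smallskip
(B1) If $\psi:F\to F'$ is linear and $\sigma'_i\circ\psi\geq\sigma_i$ for all $i$, then
the barycenters satisfy the same inequality.

(B2) The barycenter of the $\sigma_i\otimes\sigma_i'$ is the tensor product of the
barycenters.
\smallskip

Indeed both hold for the interpolation of two norms, as in the proof of \ref{4.3}. Choose
independent random indices $i_1,i_2,\ldots$ with law $(m_i)$. Let $S_1=\sigma_{i_1}$ and
let $S_r$ be the point of parameter $1/r$ on the geodesic from $S_{r-1}$ to
$\sigma_{i_r}$. By K.-T. Sturm's law of large numbers \cite[Th.\ 4.7]{St03}, $S_r$
converges almost surely to the barycenter. One sequence of indices works simultaneously
for $F$, $F'$ and $F\otimes F'$, and (B1), (B2) pass to the limit. This use of Sturm's
theorem is due to J. Lawson and Y. Lim, for positive definite matrices \cite{LL11}.

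\begin{theo}\label{6.3}
a) There is a $G$-equivariant map which associates to each finitely supported probability
measure on $\widehat\I$ a point of $\widehat\I$, its barycenter. It is the affine
barycenter when the support lies in an apartment, and it is $\gamma_{x,y}(t)$ for the
measure $(1-t)\delta_x+t\delta_y$ with $x,y$ rational.

b) Every subgroup of $G$ which has a finite orbit in $\I$, or in $\widehat\I$, fixes a
point of $\widehat\I$.
\end{theo}

\begin{proof}
Let the measure be $\sum m_i\delta_{\sigma_i}$. For $F\subset E_K$ of finite dimension,
let $\sigma_F$ be the barycenter of the restrictions of the $\sigma_i$ to $F$. By (B1),
$\sigma_F(z)$ increases with $F$; we set $\sigma(z)=\sup_F\sigma_F(z)$. For
$\varphi\in E^\tau_K$ there is a constant $C$ with $\sigma_i\leq\omega\circ\varphi+C$ for
all $i$. By (B1), applied to $\varphi:F\to K$, we get $\sigma\leq\omega\circ\varphi+C$.
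These forms separate the vectors, so $\sigma$ is a norm, and they are continuous for it.

Axiom (N1) follows from (B1). Let $F_0$ be a fixed finite dimensional subspace and
$\delta>0$. For $F$ large we have $\sigma-\delta\leq\sigma_F\leq\sigma$ on a basis of
$F_0$ which is orthogonal for $\sigma$, hence on $F_0$. So (N2) follows from (B2), and
$\sigma\in\widehat\I$. The construction is $G$-equivariant. For points of $\A$ and $F$ a
finite sum of weight spaces, the restrictions lie in one apartment of the building of
$GL(F)$, where the barycenter is the affine one. The case of two rational points is the
definition of $\gamma_{x,y}$. This proves a). For b) we take the barycenter of the uniform
measure on the orbit.
\end{proof}

\begin{remas}\label{6.4}
1) Suppose $\kappa$ finite. A set of vertices whose images by $\rho_{+\infty}$ and
$\rho_{-\infty}$ are bounded is then finite, by the Gindikin-Karpelevich finiteness
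theorem \cite{He17}. So b) applies to every subgroup which has an orbit of vertices
bounded in this sense.

2) By \ref{6.1}, the fixed point $\sigma$ lies in $\I$ as soon as $\rho(\sigma)$ is
rational. There is also a fixed point in $\I$ when the group acts on a finite orbit of
rational points through a $2$-group: one applies \ref{4.5}.3 along a chain of subgroups,
each of index $2$ in the next. We have not decided whether the completion is needed in
general.
\end{remas}

\end{document}
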